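# A short proof of the adapted quantization bounds for diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Yuan proved logarithmic rates for approximating the law of a diffusion by finitely supported laws in the relaxed adapted Wasserstein distance, and showed that a randomly sampled tree attains these rates. We give a short proof of both statements from textbook stochastic calculus. It uses no quantization or coding theorem. The same proof removes the continuity assumption on the coefficients and improves the multidimensional exponent for $p>1$.

## 1. The theorem

Let $\mu$ be the law on $C([0,1];\mathbb R^d)$ of the solution of
$$dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t,\qquad X_0=x_0,\tag{1}$$
where $B$ is a Brownian motion of any finite dimension and $x_0$ is deterministic. We always assume the following.

**(A)** The coefficients are Borel and satisfy $|b(t,x)|+\|\sigma(t,x)\|_{\rm HS}\le K(1+|x|)$. From every deterministic starting pair $(s,x)$ there is a strong solution $X^{s,x}$, and pathwise uniqueness holds.

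In several dimensions we also use the Osgood condition of [1].

**(O)** For all $t,x,y$,
$$2\langle x-y,b(t,x)-b(t,y)\rangle+\|\sigma(t,x)-\sigma(t,y)\|_{\rm HS}^2\le\psi(t,|x-y|^2),$$
where $\psi(t,u)=\ell(t)u+\kappa(t)\rho(u)$. The functions $\ell,\kappa\ge0$ are continuous. The function $\rho$ is increasing, concave and positive on $(0,\infty)$, with $\rho(0)=0$ and $\int_{0+}du/\rho(u)=\infty$. Let $\Phi(a)=z(1)$, where $z'=\psi(t,z)$ and $z(0)=a>0$. For some $\beta>0$, we have $\Phi(a)=O\big((\log(1/a))^{-\beta}\big)$ as $a\downarrow0$.

**The distance.** Write $\|\cdot\|$ for the supremum norm and $\mathcal F^X$ for the completed right-continuous natural filtration of $X$. A coupling $(X,Y)$ is *$\varepsilon$-bicausal* if, for every $t$, the $\sigma$-fields $\mathcal F^Y_t$ and $\mathcal F^X_1$ are conditionally independent given $\mathcal F^X_{(t+\varepsilon)\wedge1}$, and likewise with $X$ and $Y$ exchanged. The relaxed adapted Wasserstein distance of [3] is
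$$\mathcal{AW}_p(\mu,\nu)=\inf\big\{\varepsilon+(\mathbb E\|X-Y\|^p)^{1/p}\big\},$$
where the infimum runs over $\varepsilon\ge0$ and all $\varepsilon$-bicausal couplings of $\mu$ and $\nu$. The adapted quantization error is
$$e^{\rm ad}_{M,p}=\inf_{|\operatorname{supp}\nu|\le M}\mathcal{AW}_p(\mu,\nu).$$

**The sampled tree.** Put $t_k=k/n$ and $I_k=[t_{k-1},t_k]$. Let $P_k(y)$ be the law of $X^{t_{k-1},y}$ on $I_k$. Generation $0$ of the tree is the point $x_0$. To form generation $k$, extend each path $g$ of generation $k-1$ by $L$ branches with law $P_k(g(t_{k-1}))$, all independent given the earlier generations. Let $\mu^{n,L}$ be the empirical law of the $L^n$ paths of generation $n$.

**Theorem.** *Assume (A) and fix $p\in[1,\infty)$. The following bounds hold for all integers $n\ge1$ and $L\ge\max\{2,n^{210dp}\}$ and all sufficiently large $M$, with $C$ independent of $n,L,M$.*

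*(i) If $d=1$, then*
$$\mathbb E\,\mathcal{AW}_p(\mu,\mu^{n,L})\le C\Big[\frac1n+\frac1{\sqrt{n\log L}}\Big],\qquad e^{\rm ad}_{M,p}\le C(\log M)^{-1/2}.$$

*(ii) If (O) holds, $0<\theta\le1/2$ and $\theta<1/p$, then*
$$\mathbb E\,\mathcal{AW}_p(\mu,\mu^{n,L})\le C\Big[\frac1n+\frac1{\sqrt{n\log L}}+(\log L)^{-\beta\theta}\Big],\qquad e^{\rm ad}_{M,p}\le C(\log M)^{-\eta},$$
*where $\eta=\min\{1/2,\ \beta\theta/(1+\beta\theta)\}$.*

### Previous results

He and Yuan [1, Theorems 3.1 and 3.2] proved these bounds for continuous coefficients, large $n$, $L$ at least a fixed power of $n$, and $\theta=1/(4p-2)$. This value of $\theta$ is admissible above, and it gives their exponent $\min\{1/2,\beta/(\beta+4p-2)\}$. To my knowledge theirs is the only previous proof. It relies on the coding theorem for Itô processes from their earlier paper [2, Proposition 4.2].

The exponent $1/2$ is optimal already for ordinary quantization of Brownian motion [4]. Sampled trees in discrete time are studied in [5]. The lower bounds in [1] are separate results and are not treated here.

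### What is new

The main contribution is the simpler proof. We keep the blockwise coupling of [1]: solve (1) from the current node of the tree, and choose a branch with the same *label* as that solution. Two changes remove most of the remaining work.

1. **A direct label estimate.** After mapping $\mathbb R^d$ onto the unit ball, we give every path a label from a countable set. The only estimate needed is a bound on $\sum_a\sqrt{\mathbb P(\text{label}=a)}$, which reduces to a geometric series.
2. **Hybrid processes.** We pass from the diffusion to the tree path through $n+1$ continuous processes. Averaged over the tree, each has law exactly $\mu$. In dimension one, stability then follows from a telescoping sum.

| Ingredient of the proof in [1] | Replacement here |
|---|---|
| Recursive dyadic codebook from [2], with normalization and stopping (Lemma 4.3) | One round of subdivision (Lemma 1) |
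| Four failure events: coding, exit, endpoint truncation, mismatch | Mismatch only |
| A jump process whose resets stop at the first failure, with its own moment bounds | Hybrids, whose moments are those of $\mu$ |
| For $d=1$: continuity and inversion of a value function, reset maps, two envelope processes (Lemma 4.4) | A telescoping sum |
| Separate choices of scales in (i) and (ii) | One choice |

There are two by-products. The coefficients need not be continuous. Also, the fraction $\beta/(\beta+4p-2)$ improves to $\beta/(\beta+2)$ for $1<p<2$, and to any number below $\beta/(\beta+p)$ for $p\ge2$.

Besides the coupling, we take from [1] the observation that $\mathbb E\mu^{n,L}=\mu$, the use of an expected time integral and Hölder interpolation when $d=1$, and the use of Bihari's argument under (O). Refining time according to the realized oscillation is the idea behind the codebook of [2]. The square-root bound for empirical frequencies is standard (see [6]), and the hybrids follow Lindeberg's replacement method. All of these steps are proved below.

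## 2. Standard facts and notation

We use three standard facts.

* **Solution maps** (Yamada–Watanabe, in the form of Kallenberg [7]). Let $B$ be a Brownian motion for a filtration $(\mathcal G_t)$, and let $\xi$ be $\mathcal G_s$-measurable. Under (A), equation (1) has an a.s. unique solution on $[s,t]$ started from $\xi$. This solution is a fixed Borel function of $\xi$ and the increments of $B$ on $[s,t]$. In particular, the Markov property holds.
* **Moments.** By linear growth, $\|X\|$ has moments of all orders. By Kolmogorov's criterion, the $\frac14$-Hölder seminorm $[X]_{1/4}$ has finite mean [8].
* **The exponential inequality** [8]. A continuous real local martingale $N$ with $N_0=0$ and $\langle N\rangle\le v$ satisfies $\mathbb P(\sup|N|\ge x\mid\mathcal G_0)\le2e^{-x^2/(2v)}$.

Write
$$\bar x=\frac{x}{\sqrt{1+|x|^2}},$$
and apply this map to paths pointwise. It is a $1$-Lipschitz map onto the open unit ball. The derivative of its inverse at $\bar x$ has norm $(1+|x|^2)^{3/2}$. Hence
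$$|\bar x-\bar y|\le|x-y|\le(1+|x|+|y|)^3\,|\bar x-\bar y|.\tag{2}$$

The first and second derivatives of $x\mapsto\bar x$ are $O((1+|x|)^{-1})$ and $O((1+|x|)^{-2})$. By Itô's formula, the drift and diffusion integrands of $\bar X$ are therefore bounded by a constant $K_1=K_1(d,K)>0$. Applying the exponential inequality to each coordinate gives
$$\mathbb P\Big(\sup_{s\le t\le s+u}|\bar X_t-\bar X_s|>x\ \Big|\ \mathcal G_s\Big)\le2d\exp\Big(-\frac{x^2}{8dK_1^2u}\Big)\qquad\text{for }x\ge2K_1u.\tag{3}$$

Fix $n$ and $L$ as in the theorem, and set
$$\delta=L^{-1/(14d)},\qquad m=\lceil\log_2(1/\delta)\rceil,\qquad r=\frac{\lambda}{\sqrt{nm}}.$$
The constant $\lambda=\lambda(d,K)\ge2K_1$ is chosen in Lemma 1. These parameters satisfy
$$\delta\le n^{-15p},\qquad \frac1\delta\le2^m\le\frac2\delta,\qquad r\le\frac C{\sqrt{n\log L}}.\tag{4}$$

Finally, define Borel maps $f_k$ from $\mathbb R^d$ into the open unit ball by
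$$f_k(x)=\mathbb E\int_{t_k}^1\bar X^{t_k,x}_t\,dt\quad\text{in case (i)},\qquad f_k(x)=\bar x\quad\text{in case (ii)}.$$

## 3. Labels

Cut $I_k$ into $m$ equal *cells*, and let $w$ be a continuous path on $I_k$. Let $N_i$ be the least $j\ge1$ with the following property: when cell $i$ is cut into $j$ equal *pieces*, $\bar w$ stays, on each piece, within distance $r$ of its value at the left end of that piece. Uniform continuity makes $N_i$ finite. Cut cell $i$ into $N_i$ equal pieces.

The *label* $\Lambda_k(w)$ consists of the following data, with integer parts taken coordinatewise:

* the numbers $N_1,\dots,N_m$;
* the increment of $\lfloor\bar w/r\rfloor$ over each piece, which lies in $\{-1,0,1\}^d$;
* the vector $\lfloor2^mf_k(w(t_k))\rfloor$, which has at most $2^{(m+1)d}\le4^{dm}$ possible values.

The map $\Lambda_k$ is Borel and takes countably many values. For a path on $[0,1]$, we apply it to the restriction to $I_k$.

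Suppose that $w$ and $w'$ have the same label and the same value at $t_{k-1}$. Then they have the same pieces, and $\lfloor\bar w/r\rfloor=\lfloor\bar w'/r\rfloor$ at the ends of every piece. Consequently,
$$\sup_{I_k}|\bar w-\bar w'|\le(2+\sqrt d)\,r,\qquad|f_k(w(t_k))-f_k(w'(t_k))|\le\sqrt d\,\delta.\tag{5}$$

**Lemma 1.** *If $\lambda=\lambda(d,K)$ is large enough, then $\sum_a\sqrt{\mathbb P(\Lambda_k(X)=a)}\le2^{5dm}$.*

*Proof.* Put $\gamma=3^{-d}/2$, and let $s$ be the left end of cell $i$. If $N_i>j\ge1$, then $\bar X$ moves by more than $r$ on one of $j$ specified intervals of length $1/(nmj)$. By (3),
$$\mathbb P(N_i>j\mid\mathcal G_s)\le2dj\exp\Big(-\frac{\lambda^2j}{8dK_1^2}\Big)\le\gamma^{2j}$$
for all $j\ge1$, once $\lambda$ is large. The bound $\gamma^{2j}$ also holds for $j=0$. Since $N_i$ is known at the end of cell $i$, successive conditioning gives
$$\mathbb P(N_1=j_1,\dots,N_m=j_m)\le\prod_{i=1}^m\gamma^{2(j_i-1)}.$$
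At most $4^{dm}\prod_i3^{dj_i}$ labels have these values of $N_1,\dots,N_m$. The sum in the lemma is therefore at most
$$4^{dm}\Big(\sum_{j\ge1}3^{dj}\gamma^{j-1}\Big)^m=(2\cdot12^d)^m\le2^{5dm}.\qquad\square$$

## 4. The coupling and its hybrids

Take the tree $\mathcal T$, the Brownian motion $B$, and uniform random variables $U_1,\dots,U_n$, all independent. Let $(\mathcal G_t)$ be the usual augmentation of the filtration of $B$, with $\mathcal T$ and all the $U_k$ included at time $0$. Let $X$ solve (1).

We build a path $Y$ of the tree one block at a time, starting from $Y_0=x_0$. Once $Y$ is known on $[0,t_k]$, define the *hybrid*
$$X^k=\begin{cases}Y&\text{on }[0,t_k],\\ \text{the solution of (1) driven by }B\text{ and started from }(t_k,Y_{t_k})&\text{on }[t_k,1].\end{cases}$$
Thus $X^0=X$ and $X^n=Y$.

Suppose that $g=Y|_{[0,t_{k-1}]}$ has been built. This path may occur several times in generation $k-1$. Let $Q_k(g)$ be the empirical law of all the branches attached to its copies. This is the conditional law, under $\mu^{n,L}$, of block $k$ given the prefix $g$. Let $(\pi_a)$ and $(\hat\pi_a)$ be the distributions of $\Lambda_k$ under $P_k(g(t_{k-1}))$ and $Q_k(g)$, respectively.

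Use $U_k$ to perform the usual maximal coupling:

* Compute $a=\Lambda_k(X^{k-1})$ and keep this label with probability $\min\{1,\hat\pi_a/\pi_a\}$. Otherwise draw a new label with probabilities proportional to $(\hat\pi-\pi)^+$.
* Draw $Y|_{I_k}$ from $Q_k(g)$ conditioned on the resulting label.

The resulting label equals $a$ with probability $\min\{\pi_a,\hat\pi_a\}+(\hat\pi_a-\pi_a)^+=\hat\pi_a$, so the new block has law $Q_k(g)$. With fixed enumerations of labels and branches, $Y|_{[0,t_k]}$ is a Borel function of the first $k$ generations, $B|_{[0,t_k]}$ and $U_1,\dots,U_k$.

Let $E_k=\{\Lambda_k(X^{k-1})\ne\Lambda_k(Y)\}$ be the event of a mismatch on block $k$. Unless stated otherwise, laws and expectations include the randomness of the tree.

**Lemma 2.**

*(a) Given $\mathcal T$, the pair $(X,Y)$ is a $\frac1n$-bicausal coupling of $\mu$ and $\mu^{n,L}$.*

*(b) Every hybrid $X^k$ has law $\mu$.*

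*(c) $\mathbb P(E_k)\le C\delta^2$ and $\mathbb E|f_k(X^k_{t_k})-f_k(X^{k-1}_{t_k})|^2\le C\delta^2$.*

*Proof.* Put $\mathcal H_k=\sigma(B|_{[0,t_k]},U_1,\dots,U_k)$.

(a) Fix the tree. Then $X$ has law $\mu$. Given $\mathcal H_{k-1}$, block $k$ of $Y$ has law $Q_k(Y|_{[0,t_{k-1}]})$. Hence $Y$ has law $\mu^{n,L}$, and its conditional law given $\mathcal H_k$ depends only on $Y|_{[0,t_k]}$. By the Markov property, the conditional law of $X$ given $\mathcal H_k$ depends only on $X|_{[0,t_k]}$.

Let $V$ be either of $X,Y$, and let $V'$ be the other. We have shown that $\mathcal H_k$ and $\mathcal F^V_1$ are conditionally independent given $V|_{[0,t_k]}$. They remain so given any larger sub-$\sigma$-field of $\mathcal F_1^V$. For $t\in[t_{k-1},t_k)$, one such $\sigma$-field is $\mathcal F^V_{(t+1/n)\wedge1}$. Since $t<t_k$, we also have $\mathcal F^{V'}_t\subset\mathcal H_k$ up to null sets. This proves both causality conditions for $t<1$, and they are trivial at $t=1$.

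(b) By the Markov property, each of the $L^n$ sampled paths has law $\mu$. So $Y$ has law $\mu$ by (a). The hybrid $X^k$ is obtained from $Y|_{[0,t_k]}$ and the independent later increments of $B$, by the same map that produces $X$ from $X|_{[0,t_k]}$ and those increments.

(c) Let $\mathcal D$ be generated by $\mathcal H_{k-1}$ and the first $k-1$ generations. It determines $g$, the number of copies of $g$, and $\pi$. Given $\mathcal D$, the vector $\hat\pi$ is the empirical law of at least $L$ independent draws from $\pi$. Using (b), we get
$$\mathbb E(\hat\pi_a-\pi_a)^2\le\frac{\mathbb E\pi_a}L=\frac{\mathbb P(\Lambda_k(X^{k-1})=a)}L=\frac{\mathbb P(\Lambda_k(X)=a)}L.$$
By Lemma 1 and (4),
$$\mathbb P(E_k)\le\sum_a\mathbb E(\pi_a-\hat\pi_a)^+\le\frac{2^{5dm}}{\sqrt L}\le(2/\delta)^{5d}\delta^{7d}\le C\delta^2.$$
Finally, $|f_k(X^k_{t_k})-f_k(X^{k-1}_{t_k})|$ is at most $2$ on $E_k$, and at most $\sqrt d\,\delta$ off $E_k$ by (5). $\square$

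## 5. Stability

Off $E_k$, the paths $\bar Y$ and $\bar X^{k-1}$ are close on $I_k$ by (5). It remains to estimate
$$\Delta=\max_{1\le k\le n}\ \sup_{t\in I_k}|\bar X_t-\bar X^{k-1}_t|.$$
Note that $\Delta\le2$.

**Lemma 3.** *In case (i), $\mathbb E\Delta\le Cn^{-2p}$. In case (ii), $\mathbb P(\Delta^2>v)\le C(\log L)^{-\beta}/v$ for all $v>0$.*

*Proof in case (i).* For $1\le k<n$, put $D^k=\bar X^k-\bar X^{k-1}$. On $[t_k,1]$, both $X^k$ and $X^{k-1}$ solve (1) with the same Brownian motion. They coincide after their first meeting in this interval, since otherwise switching from one to the other at that time would contradict uniqueness.

The map $x\mapsto\bar x$ is increasing. Hence $|D^k_t|=S\,D^k_t$ for $t\ge t_k$, where $S=\operatorname{sgn}D^k_{t_k}$ is $\mathcal G_{t_k}$-measurable. Conditioning on $\mathcal G_{t_k}$ and using Lemma 2(c), we obtain
$$\mathbb E\int_{t_k}^1|D^k_t|\,dt=\mathbb E\Big[S\big(f_k(X^k_{t_k})-f_k(X^{k-1}_{t_k})\big)\Big]\le C\delta.$$

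Since $\delta^{4/5}\le1/n$, every point of $[t_k,1]$ lies in a subinterval of length $\delta^{4/5}$. Averaging over that subinterval gives
$$\sup_{[t_k,1]}|D^k|\le\delta^{-4/5}\int_{t_k}^1|D^k_t|\,dt+\delta^{1/5}\big([X^k]_{1/4}+[X^{k-1}]_{1/4}\big).$$
By Lemma 2(b), the right side has mean at most $C\delta^{1/5}$. Telescoping gives $\Delta\le\sum_{k=1}^{n-1}\sup_{[t_k,1]}|D^k|$. Thus $\mathbb E\Delta\le Cn\delta^{1/5}\le Cn^{-2p}$ by (4).

*Proof in case (ii).* Put $R_t=|X_t-X_t^{k-1}|^2$ for $t\in[t_{k-1},t_k)$, and $R_1=R_{1-}$. Then $\Delta^2\le\sup R$. For $k<n$, the jump of $R$ at $t_k$ has absolute value at most
$$\big(2|X_{t_k}|+|X^k_{t_k}|+|X^{k-1}_{t_k}|\big)\,|X^k_{t_k}-X^{k-1}_{t_k}|.$$
By (2), Lemma 2(b,c) and Cauchy–Schwarz, this has mean at most $C\delta$. Let $J$ be the sum of the absolute jumps. Since $n\delta\le\sqrt\delta$, we have $\mathbb EJ<a:=C\sqrt\delta$ for a suitable $C$.

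Itô's formula on each block and (O) give
$$R_t\le J+\int_0^t\psi(s,R_s)\,ds+\mathcal M_t,$$
where $\mathcal M$ is a stochastic integral. It is a martingale by linear growth and Lemma 2(b). Let $\tau=\inf\{t:R_t>v\}\wedge1$ and $u(t)=\mathbb ER_{t\wedge\tau}$, a bounded function of $t$. Since $\psi(s,\cdot)$ is nonnegative and concave, Jensen's inequality gives
$$u(t)\le\mathbb EJ+\int_0^t\psi(s,u(s))\,ds.$$
Since $\psi(s,\cdot)$ is nondecreasing and $\mathbb EJ<a$, comparison with the equation defining $\Phi$ yields $u(1)\le\Phi(a)$. On $\{\sup R>v\}$ we have $R_\tau\ge v$. Therefore
$$v\,\mathbb P(\Delta^2>v)\le\Phi\big(CL^{-1/(28d)}\big)\le C(\log L)^{-\beta}.$$
The last inequality holds for large $L$ by (O), and for the finitely many other $L$ after enlarging the constant. $\square$

## 6. Proof of the theorem

**The sampling bounds.** In case (i), put $q=2p$. Lemma 3 and $\Delta\le2$ give
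$$(\mathbb E\Delta^q)^{1/q}\le C/n.$$
In case (ii), choose $q\in(p,2p]$ with $\theta q<1$. Then $2\theta q\le q$ and $2\theta q<2$. Integrating the tail bound of Lemma 3 gives
$$(\mathbb E\Delta^q)^{1/q}\le C(\mathbb E\Delta^{2\theta q})^{1/q}\le C(\log L)^{-\beta\theta}.$$

Let $E=\bigcup_kE_k$. By Lemma 2(c) and (4), $\mathbb P(E)\le Cn\delta^2\le Cn^{-2p}$. By (2) and (5),
$$\|X-Y\|\le(1+\|X\|+\|Y\|)^3\,\big(\Delta+(2+\sqrt d)\,r+2\cdot\mathbf 1_E\big).$$
Both $X$ and $Y$ have law $\mu$, so every moment of the first factor is bounded uniformly in $n$ and $L$. Since $p<q\le2p$, Hölder's inequality gives
$$(\mathbb E\|X-Y\|^p)^{1/p}\le C\Big[(\mathbb E\Delta^q)^{1/q}+\frac1{\sqrt{n\log L}}+\frac1n\Big].$$
By Lemma 2(a),
$$\mathcal{AW}_p(\mu,\mu^{n,L})\le\frac1n+\mathbb E\big[\|X-Y\|^p\,\big|\,\mathcal T\big]^{1/p}.$$
Taking expectations and using Jensen's inequality proves both sampling bounds.

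**The quantization bounds.** In case (i), put $\eta=1/2$. In both cases take
$$n=\lceil(\log M)^\eta\rceil,\qquad L=\lfloor M^{1/n}\rfloor.$$
Then $L^n\le M$, so $e^{\rm ad}_{M,p}\le\mathbb E\,\mathcal{AW}_p(\mu,\mu^{n,L})$. Also $\log L\asymp(\log M)^{1-\eta}$, so $L\ge\max\{2,n^{210dp}\}$ for large $M$.

The first two terms of the sampling bounds have orders $(\log M)^{-\eta}$ and $(\log M)^{-1/2}$. The third term in case (ii) has order $(\log M)^{-\beta\theta(1-\eta)}$. By the choice of $\eta$, each is $O((\log M)^{-\eta})$. $\blacksquare$

## References

1. X. He and F. Yuan, *Approximating Itô processes in adapted Wasserstein distance with finite support laws*, arXiv:2611.22282 (2026).
2. X. He and F. Yuan, *Sharp functional quantization and empirical Wasserstein rates for Itô processes*, arXiv:2608.07879 (2026).
3. D. Bartl, M. Beiglböck, G. Pammer, S. Schrott and X. Zhang, *The Wasserstein space of stochastic processes in continuous time*, preprint (2025).
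4. S. Dereich and M. Scheutzow, *High-resolution quantization and entropy coding for fractional Brownian motion*, Electron. J. Probab. 11 (2006), 700–722.
5. G. Ch. Pflug and A. Pichler, *Approximation of multistage stochastic processes*, arXiv:2611.35763 (2026).
6. D. Berend and A. Kontorovich, *On the convergence of the empirical distribution*, arXiv:1205.6711 (2012).
7. O. Kallenberg, *On the existence of universal functional solutions to classical SDE's*, Ann. Probab. 24 (1996), 196–205.
8. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999, Chapters I and IV.
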